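\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\dmu}{\,\mathrm d\mu(z)}

\begin{document}

\title{A short proof of the inverse-square gap threshold\\
for frustration-free Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Lemm and Lucia that the
finite-size gaps of a gapless, finite-range, frustration-free Hamiltonian on a
graph embedded in $\R^D$ close at least like the inverse square of the linear
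size. The proof works at a single length scale and removes the logarithmic
correction from their bound. It averages the squares of weighted subsystem
Hamiltonians, as in the method of Knabe and Gosset--Mozgunov, and completes a
square at the point where that method appeals to translation invariance. It uses
no Detectability Lemma, Chebyshev polynomials, coarse-graining or recursion.
\end{abstract}

\section{Introduction, setting and main result}

\subsection{Introduction}

For a frustration-free quantum spin system, large enough gaps on subsystems of
size $l$ force a uniform gap on all larger volumes. Read in reverse, a criterion
of this kind says that the subsystem gaps of a gapless model stay below a
threshold that depends on $l$. The Heisenberg ferromagnet shows that the
threshold cannot decay faster than $l^{-2}$.

There are two lines of work on such thresholds. The first begins with Knabe
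\cite{Kna88}, who compared the square of the Hamiltonian with an average of
squares of subsystem Hamiltonians and obtained $l^{-1}$. Gosset and Mozgunov
\cite{GM16}, building on a calculation of Kitaev, inserted weights into the
subsystem Hamiltonians and reached $l^{-2}$ for periodic, translation-invariant
nearest-neighbor models on the chain and the square lattice. Lemm and Xiang
\cite{LX22} extended this to $\mathbb Z^D$ and to the honeycomb and triangular
lattices, and remarked that their criteria have variants without translation
invariance. For systems with a boundary, Lemm and Mozgunov \cite{LM19} obtained
$l^{-3/2}$ in one and two dimensions. They pointed to the lack of translation
symmetry as the reason why the argument of \cite{GM16} does not carry over.

The second line rests on the Detectability Lemma. Kastoryano and Lucia
\cite{KL18} combined it with a recursion over length scales and obtained $l^{-1}$
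up to logarithms. Anshu \cite{Ans20} proved the threshold $l^{-2}$, with no
logarithm, on hypercubic lattices with open or periodic boundary conditions and
without translation invariance. His proof uses the Detectability Lemma and its
converse, coarse-graining, Chebyshev polynomials and an induction over the
coordinate directions. Lemm and Lucia \cite{LL24} treated all finite-range
interactions on graphs with a bi-Lipschitz embedding in $\R^D$. They inserted the
refined Detectability Lemma of Gosset and Huang \cite{GH16} into the recursion of
\cite{KL18} and obtained $l^{-2}$ up to a factor $(\log l)^{4+\epsilon}$. For
related bounds under an assumption on ground state correlations see \cite{MSW24},
and for long-range interactions see \cite{LN26}.

Here we show that \emph{the first, elementary method proves the theorem of
\cite{LL24} in full generality and without the logarithm}. The difficulty with
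weights is that they must be small near the boundary of the subsystem, and this
can spoil the gap of the weighted Hamiltonian $W$. In \cite[Lemma~4]{GM16} this
is overcome by applying the Cauchy--Schwarz inequality in an eigenvector of the
translations, whose energy is evenly spread over the interaction terms. Our
observation is that this step has an operator version which needs no symmetry:
one expands
\[
(W-aP)^2\geq 0,
\]
where $a$ is a number and $P$ projects onto the excited states of the
\emph{unweighted} subsystem. The resulting lower bound on $W^2$ is linear in the
interaction, so it can be averaged over the position of the subsystem.

The other ingredients are adapted from earlier work. Averaging weighted squares
is the idea of \cite{Kna88,GM16}. The identity \eqref{eq:IMS} that we use to do
so is an analogue of the IMS localization formula \cite[Chapter~3]{CFKS87}. We
estimate its error term with the operator Cauchy--Schwarz inequality, which was
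used in Knabe's method by Lemm \cite{Lem20}. This makes it unnecessary to tailor
the weights to the lattice. The proof below relies on no result from these
papers.

\subsection{Assumptions on the graph and the interaction}

We work in the setting of \cite{LL24}. Let $\Gamma$ be a graph with graph
distance $d_\Gamma$.

\begin{assum}[Graph]\label{assum:graph}
For some $D\geq1$ and $C_\Gamma\geq 1$, the vertices of $\Gamma$ are identified
with distinct points of $\R^D$ in such a way that
\[
C_\Gamma^{-1}|i-j|\leq d_\Gamma(i,j)\leq C_\Gamma|i-j|
\qquad\text{for all } i,j\in\Gamma .
\]
\end{assum}

Each vertex carries a copy of $\mathbb C^d$. For finite $X\subset\Gamma$, let
$\Phi(X)$ be a Hermitian operator on $\bigotimes_{i\in X}\mathbb C^d$, extended
by the identity to larger volumes.

\begin{assum}[Interaction]\label{assum:Phi}
All $\Phi(X)$ are positive semidefinite, $\Phi_{\max}:=\sup_X\|\Phi(X)\|$ is
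finite, and there is $R>0$ such that $\Phi(X)\neq0$ implies $\diam X\leq R$.
\end{assum}

In \cite{LL24} the nonzero eigenvalues of the $\Phi(X)$ are also required to be
bounded away from zero. We will not need this.

\begin{assum}[Frustration-freeness]\label{assum:FF}
The Hamiltonian $H_\Lambda=\sum_{X\subset\Lambda}\Phi(X)$ has a nontrivial kernel
for each finite $\Lambda\subset\Gamma$.
\end{assum}

We write $\gap(H_\Lambda)=\inf(\spec H_\Lambda\setminus\{0\})$, which is
$+\infty$ if $H_\Lambda=0$. We call $X$ \emph{active} if $\Phi(X)\neq0$. Active
sets are nonempty by Assumption~\ref{assum:FF}.

The geometry enters through two numbers. First, every active set has Euclidean
diameter at most
\[
r:=C_\Gamma R .
\]
Second, there is $g<\infty$ such that every active set intersects at most $g$
other active sets. Indeed, all of these lie in one Euclidean ball of radius $2r$.
Distinct vertices are at least $C_\Gamma^{-1}$ apart, so by comparing volumes
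this ball contains at most $N=(1+4rC_\Gamma)^D$ vertices, and $g=2^N$ will do.

\subsection{Main result}

Set $l_k=(3/2)^{k/D}$ for $k\geq 1$. Following \cite{KL18,LL24}, let
$\mathcal F_k$ consist of the subsets of $\Gamma$ that fit into the box
$[0,l_{k+1}]\times\dots\times[0,l_{k+D}]$ after a translation and a permutation
of the coordinates, and put
\[
\gap(\mathcal F_k)=\inf_{\Lambda\in\mathcal F_k}\gap(H_\Lambda),
\qquad
\gap(\Gamma)=\inf_{k\geq1}\gap(\mathcal F_k).
\]
Thus $\gap(\Gamma)$ is the infimum of $\gap(H_\Lambda)$ over all finite
$\Lambda\subset\Gamma$.

\begin{thm}[Main result]\label{thm:main}
Let Assumptions \ref{assum:graph}--\ref{assum:FF} hold, and let
$K=192(D+1)(D+2)\,g\,\Phi_{\max}r^2$. Whenever $l_k\geq 2(D+1)r$,
\begin{equation}\label{eq:main}
\gap(\mathcal F_k)\leq 6\gap(\Gamma)+\frac{K}{l_k^2}.
\end{equation}
In particular, if $\gap(\Gamma)=0$, then $\gap(\mathcal F_k)=O(l_k^{-2})$, and
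hence for every $\epsilon>0$,
\[
\gap(\mathcal F_k)=o\left(\frac{k^{4+\epsilon}}{l_k^2}\right)
\qquad\text{as } k\to\infty .
\]
\end{thm}

The last assertion is the main theorem of \cite{LL24}. An inequality of the form
\eqref{eq:main} was proved for hypercubic lattices in \cite{Ans20}, with $6^D$ in
place of $6$. We have not tried to optimize the constants.

\begin{rmk}\label{rmk:main}
The rate $O(l_k^{-2})$ cannot be improved. Take the spin-$\frac12$ Heisenberg
ferromagnet on $\mathbb Z$, with $\Phi(\{i,i+1\})$ the singlet projection. An
interval of $n\geq2$ sites has gap $1-\cos(\pi/n)$; see \cite[Section~2]{GM16}.
Every finite subset of $\mathbb Z$ is a union of intervals that do not interact.
So $\gap(\Gamma)=0$, and $\gap(\mathcal F_k)$ is of order exactly $l_k^{-2}$.
Decoupled parallel chains give the same rate on $\mathbb Z^D$, as noted in
\cite{Ans20}.
\end{rmk}

\section{Proof strategy}

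We attach a weighted Hamiltonian $W_z$ to the cube centered at each point
$z\in\R^D$. We then bound the average of $W_z^2$ from below by means of the gaps
of the cubes, and from above by means of $H_\Lambda^2$.

\subsection{Weighted cube Hamiltonians}

Fix $k$ with $l_k\geq2(D+1)r$, and fix a finite $\Lambda\subset\Gamma$ with
$H:=H_\Lambda\neq0$. From now on, all operators act on
$\bigotimes_{i\in\Lambda}\mathbb C^d$, and $X,Y$ range over the active subsets of
$\Lambda$. Choose a point $x_X\in X$ for each $X$, and set
\[
\ell=\frac{l_k}{2}-r,
\qquad\text{so that}\qquad
\ell\geq Dr\quad\text{and}\quad \ell\geq \frac{l_k}{4}.
\]
For $z\in\R^D$, define
\[
\Lambda_z=\{i\in\Lambda: |i-z|_\infty\leq \ell+r\},
\qquad
\gamma=\min_{z\in\R^D}\gap(H_{\Lambda_z}).
\]
There are only finitely many different sets $\Lambda_z$, and
$X\subset\Lambda_{x_X}$ for each $X$, so $0<\gamma<\infty$. Each $\Lambda_z$ lies
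in a cube of side $l_k$ and therefore belongs to $\mathcal F_k$. Hence
$\gamma\geq\gap(\mathcal F_k)$.

Our weights are tent functions:
\[
w_X(z)=\max\left\{0,\,1-\frac{|x_X-z|_\infty}{\ell}\right\},
\qquad
W_z=\sum_X w_X(z)\,\Phi(X).
\]
We average over $z\in\R^D$ with the measure
$\mathrm d\mu(z)=(2\ell)^{-D}\mathrm dz$. For $0\leq t<1$, the set $\{w_X>t\}$ is
a cube of measure $(1-t)^D$. Integrating this against $\mathrm dt$ and
$2t\,\mathrm dt$ gives, for every $X$,
\begin{equation}\label{eq:moments}
m_1:=\int w_X\,\mathrm d\mu=\frac1{D+1},
\qquad
m_2:=\int w_X^2\,\mathrm d\mu=\frac{2}{(D+1)(D+2)}.
\end{equation}
If $X\subset\Lambda_z$, then $|x_X-z|_\infty\leq\ell+r$, and the set of such $z$
has measure $(1+r/\ell)^D\leq(1+1/D)^D<3$. Since $\Phi(X)\geq 0$, we obtain
\begin{equation}\label{eq:averages}
\int W_z\dmu=m_1H,
\qquad
\int H_{\Lambda_z}\dmu\leq 3H .
\end{equation}

\subsection{Two bounds on the square}

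The first bound is the step that replaces translation invariance.

\begin{lm}[Completing the square]\label{lm:square}
For all $z\in\R^D$ and $a\in\R$,
\[
W_z^2\geq 2aW_z-\frac{a^2}{\gamma}H_{\Lambda_z}.
\]
\end{lm}

\begin{proof}
Let $P$ be the orthogonal projection onto $(\ker H_{\Lambda_z})^\perp$, so that
$\gamma P\leq H_{\Lambda_z}$. If $w_X(z)\neq0$, then $|x_X-z|_\infty<\ell$, and
so $X\subset\Lambda_z$. In that case $0\leq\Phi(X)\leq H_{\Lambda_z}$, and
$\Phi(X)$ vanishes on $\ker H_{\Lambda_z}$. Hence $W_zP=W_z=PW_z$, and
\[
0\leq(W_z-aP)^2=W_z^2-2aW_z+a^2P
\leq W_z^2-2aW_z+\frac{a^2}{\gamma}H_{\Lambda_z}. \qedhere
\]
\end{proof}

The second bound is where the inverse square comes from.

\begin{lm}[Localization bound]\label{lm:loc}
We have
\[
\int W_z^2\dmu\leq m_2H^2+\frac{4g\,\Phi_{\max}r^2}{\ell^2}\,H .
\]
\end{lm}

Its proof is given in Section~\ref{sec:loc}, after we have deduced the theorem.

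\subsection{Proof of Theorem \ref{thm:main} assuming Lemma \ref{lm:loc}}

Integrate Lemma~\ref{lm:square} over $z$, use \eqref{eq:averages}, and choose
$a=\gamma m_1/3$. Together with Lemma~\ref{lm:loc}, this gives
\[
m_2H^2+\frac{4g\,\Phi_{\max}r^2}{\ell^2}\,H
\;\geq\;\int W_z^2\dmu
\;\geq\;\left(2am_1-\frac{3a^2}{\gamma}\right)H
\;=\;\frac{\gamma m_1^2}{3}\,H .
\]
Take the expectation in a normalized eigenvector of $H$ with eigenvalue
$\gap(H)>0$, and divide by $m_2\gap(H)$. By \eqref{eq:moments} we have
$m_1^2/m_2\geq\frac12$ and $4/m_2=2(D+1)(D+2)$. Since $\ell\geq l_k/4$, we find
\begin{equation}\label{eq:criterion}
\gap(H_\Lambda)\geq\frac{\gamma}{6}-\frac{2(D+1)(D+2)\,g\,\Phi_{\max}r^2}{\ell^2}
\geq\frac16\left(\gap(\mathcal F_k)-\frac{K}{l_k^2}\right).
\end{equation}
This holds for every finite $\Lambda$ with $H_\Lambda\neq0$, while the remaining
volumes have infinite gap. Taking the infimum over $\Lambda$ proves
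\eqref{eq:main}. The other assertions follow because $l_k\to\infty$ and
$k^{4+\epsilon}\to\infty$. \qed

\section{Localization bound}\label{sec:loc}

It remains to prove Lemma~\ref{lm:loc}. Define
\[
c_{XY}=\frac12\int(w_X-w_Y)^2\,\mathrm d\mu=m_2-\int w_Xw_Y\,\mathrm d\mu .
\]
The first expression shows that $c_{XY}=c_{YX}\geq0$ and $c_{XX}=0$. Expanding
$W_z^2$ and using the second expression, we get
\begin{equation}\label{eq:IMS}
\int W_z^2\dmu
=m_2H^2-\sum_{\{X,Y\}}c_{XY}\bigl(\Phi(X)\Phi(Y)+\Phi(Y)\Phi(X)\bigr),
\end{equation}
where the sum is over unordered pairs of distinct sets.

If $X\cap Y=\emptyset$, then $\Phi(X)$ and $\Phi(Y)$ are commuting positive
semidefinite operators. Their product is positive semidefinite, so these pairs
can be dropped for an upper bound.

If $X\cap Y\neq\emptyset$, then $|x_X-x_Y|_\infty\leq2r$, and so
$|w_X-w_Y|\leq 2r/\ell$ everywhere. As $w_X-w_Y$ vanishes outside two cubes of
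measure $1$ each, we have $c_{XY}\leq4r^2/\ell^2$. Moreover,
$(\Phi(X)+\Phi(Y))^2\geq0$ gives
\[
-\bigl(\Phi(X)\Phi(Y)+\Phi(Y)\Phi(X)\bigr)
\leq\Phi(X)^2+\Phi(Y)^2
\leq\Phi_{\max}\bigl(\Phi(X)+\Phi(Y)\bigr).
\]
Each $X$ belongs to at most $g$ intersecting pairs. Therefore
\[
\int W_z^2\dmu-m_2H^2
\leq\frac{4\Phi_{\max}r^2}{\ell^2}
\sum_{\{X,Y\}:\,X\cap Y\neq\emptyset}\bigl(\Phi(X)+\Phi(Y)\bigr)
\leq\frac{4g\,\Phi_{\max}r^2}{\ell^2}\,H .
\]
This proves Lemma~\ref{lm:loc}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
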